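# The price of a spanning tree bought online

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of $K_n$ have independent uniform $[0,1]$ costs. They are inspected one at a time, each is bought or rejected irrevocably, and the purchaser must end up with a spanning tree. We prove that if an adaptive adversary chooses the order, the optimal expected cost tends to exactly $2$. If the order is random, the optimal cost converges, as conjectured by Aldous, Angel and Berestycki, and its limit lies between $1.885$ and $23/12<1.917$. If the purchaser chooses the order, the cost is at least $16/9-o(1)$. The adversarial upper bound follows from a spectral inequality valid for every connected graph.

## 1. Introduction

Let $G$ be a connected loopless multigraph on $n\ge2$ vertices whose edges have independent uniform $[0,1]$ costs. When an edge is inspected, the purchaser learns its cost and must buy it or reject it forever. The purchased edges must always end up containing a spanning tree.

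Frieze and Pegden [4] consider three models for the order of inspection.

- **POM:** the purchaser chooses each next edge.
- **ROM:** the order is uniformly random.
- **AOM:** an adversary chooses each next edge, knowing the past but not the uninspected costs.

Write $\beta^{\rm POM}(G)\le\beta^{\rm ROM}(G)\le\beta^{\rm AOM}(G)$ for the optimal expected costs, and use a subscript $n$ when $G=K_n$. The offline optimum on $K_n$ tends to $\zeta(3)=1.202\ldots$ [3].

### Previous results

In an unpublished draft, Aldous, Angel and Berestycki [1] gave asymptotic bounds of $1.368$ and $4$ for random order. They conjectured that the limit exists and is determined by a partial differential equation. Their numerics suggested a value near $1.9$.

Frieze and Pegden [4] proved that $\beta_n^{\rm ROM}<2.31$ for large $n$. They observed that the lower bound of [1], which they state as $1.38$, also applies to POM. They obtained $\beta_n^{\rm AOM}\le200+o(1)$ by buying a Hamilton cycle. They asked for tighter bounds, "especially for minimum spanning trees", and for results on graphs other than $K_n$.

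Later work in this model treats the 4-cycle [2]. I know of no subsequent improvement for spanning trees.

### New results

**Theorem 1.**

(a) $2-O(\log n/n)\le\beta_n^{\rm AOM}\le 2+O(n^{-1/2})$.

(b) The limit $\beta=\lim_{n\to\infty}\beta_n^{\rm ROM}$ exists, and $1.885\le\beta\le 23/12$.

(c) $\beta_n^{\rm POM}\ge 16/9-O(n^{-1/2})$.

The asymptotic bounds compare as follows.

| Model | Previously | This paper |
|---|---|---|
| AOM | between $1.38$ and $200$ | exactly $2$ |
| ROM | between $1.38$ and $2.31$; convergence open | converges; between $1.885$ and $1.917$ |
| POM | between $1.38$ and $2.31$ | between $1.777$ and $1.917$ |

In particular, adversarial order is strictly more expensive than random order in the limit. Proposition 6 identifies $\beta$ as the limit of the values of explicit finite-dimensional control problems.

Parts (a) and (c) follow from a theorem for arbitrary graphs. Define $\rho_1=1/2$ and $\rho_{k+1}=\rho_k-\rho_k^2/2$. Then $\rho_k$ is the price of buying one of $k$ items online (Moser [8]). The identity $1/\rho_{k+1}=1/\rho_k+1/(2-\rho_k)$ gives first $\rho_k\le2/k$ and then
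$$\rho_k=\frac{2}{k+O(\log(k+1))}.$$

**Theorem 2.** Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the Laplacian eigenvalues of $G$. For every vertex $v_0$,
$$\sum_{v\ne v_0}\rho_{\deg v}\ \le\ \beta^{\rm AOM}(G)\ \le\ 2\bigl(1+n^{-1/2}\bigr)^4\sum_{i=2}^n\frac1{\lambda_i}.$$
For every $s>0$,
$$\beta^{\rm POM}(G)\ \ge\ \frac{16}{9}\,\frac{s}{s+1}\left(\sum_v\frac1{\deg v+s}-\frac1s\right).$$

**Corollary 3.** For any sequence of simple $d$-regular graphs with $\lambda_2\to\infty$, and also for the $d$-dimensional hypercubes as $d\to\infty$,
$$\beta^{\rm AOM}(G)=(2+o(1))\frac nd,\qquad \beta^{\rm POM}(G)\ge\Bigl(\frac{16}9-o(1)\Bigr)\frac nd.$$

### Method

Put $h(a,b)=\frac1a+\frac1b-\frac1{a+b}$. Expanding the square gives
$$h(a,b)^2=\frac1{a^2}+\frac1{b^2}+\frac1{(a+b)^2}.\tag{1}$$

This identity motivates our potentials. A component with $a$ uninspected outgoing edges must pay about $2/a$ to buy one of them. Using up an edge between two components raises the sum of these charges by about $2/a^2+2/b^2$. The option to buy that edge is worth about $2h(a,b)^2$. By (1), the ratio of this gain to this loss lies between $1$ and $9/8$, which leads to the constants $2$ and $16/9$.

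The use of inequalities in place of the dynamic programming recursion, and the view of random order as a coalescent, both appear in [1]. The fluid approximation in Section 4 follows a standard scheme (compare [5]) and is proved in full.

## 2. Adversarial order

### 2.1 The lower bound

Let $S$ be the component of $v_0$ in the purchased graph. While $S\ne V(G)$, the adversary presents an uninspected edge leaving $S$. Such an edge exists, since otherwise the purchaser could not finish. Call it an *offer* to its endpoint outside $S$.

All vertices outside $S$ are isolated in the purchased graph. Hence each $v\neq v_0$ receives at most $\deg v$ offers, and exactly one of them is bought.

We claim that if $v\notin S$ has at most $k$ uninspected edges, then the conditional expected payment for $v$ is at least $\rho_k$. The next offer to $v$ has a uniform cost $X$ independent of the past. If $k=1$, it must be bought. If $k>1$, induction gives an expected payment of at least $\mathbb E\min(X,\rho_{k-1})=\rho_k$.

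Summing over $v\ne v_0$ proves the first inequality of Theorem 2.

### 2.2 Electrical preliminaries

We use standard facts about electrical networks [7]. Let $H$ be a connected multigraph with Laplacian $\Delta_H$ and pseudoinverse $\Delta_H^+$. Put
$$D(f,\varphi)=\sum_{ab\in E(H)}(f(a)-f(b))(\varphi(a)-\varphi(b)).$$
For $\mu\in\mathbb R^{V(H)}$ with sum zero, define
$$\mathcal E_H(\mu)=\mu^{\mathsf T}\Delta_H^+\mu=\max_\varphi\bigl(2\mu\cdot\varphi-D(\varphi,\varphi)\bigr).\tag{2}$$

Let $e=uv$ be an edge, and let $f$ solve $\Delta_Hf=\delta_u-\delta_v$. Then $D(f,\varphi)=\varphi(u)-\varphi(v)$ for every $\varphi$, and $f(v)\le f\le f(u)$ by the maximum principle. The effective resistance $R=f(u)-f(v)$ lies in $(0,1]$, and it equals $1$ exactly when $e$ is a bridge.

By the Sherman–Morrison formula, adding $t$ to the conductance of $e$ changes $\mathcal E_H(\mu)$ by $-t(\mu\cdot f)^2/(1+tR)$. Taking $t=-1$ and $t\to\infty$ gives
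$$\mathcal E_{H-e}(\mu)=\mathcal E_H(\mu)+\frac{(\mu\cdot f)^2}{1-R},\qquad
\mathcal E_{H/e}(\mu)=\mathcal E_H(\mu)-\frac{(\mu\cdot f)^2}{R}.\tag{3}$$
The first formula requires $R<1$. In the second, the masses of $\mu$ at $u$ and $v$ are added together.

### 2.3 The potential

During play, let $H$ be the multigraph whose vertices are the purchased components and whose edges are the uninspected edges between different components. Our strategy will keep $H$ connected.

Let $\pi(w)$ be the fraction of the original vertices that lie in the component $w$. Put $\kappa=1+\sqrt n$ and
$$P(H)=\sum_{w\in V(H)}\bigl(1+\kappa\pi(w)\bigr)\,\mathcal E_H(\delta_w-\pi).$$
Initially $\pi$ is uniform, so
$$P(G)=(1+\kappa/n)\operatorname{tr}\Delta_G^+\le(1+n^{-1/2})^2\sum_{i\ge2}\lambda_i^{-1}.\tag{4}$$

Suppose the edge $e=uv$ of $H$ is presented. Take $f$ and $R$ as above, with $f$ normalised so that $\pi\cdot f=0$. Let $z$ be the vertex of $H/e$ formed from $u$ and $v$. Define
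$$Q=\sum_w(1+\kappa\pi(w))f(w)^2,\qquad A=\frac QR+\mathcal E_{H/e}(\delta_z-\pi).$$
The weights of $u$ and $v$ in $P(H)$ add up to one more than the weight of $z$ in $P(H/e)$. Thus (3) gives
$$P(H-e)=P(H)+\frac{Q}{1-R}\quad(\text{if }R<1),\qquad P(H/e)=P(H)-A.\tag{5}$$

**Lemma 4.** We have $A\ge R/2$ and $A\ge(1-1/\kappa)\sqrt Q$.

*Proof.* Put $x=f(u)$ and $y=-f(v)$. Then $x,y\ge0$ and $x+y=R$. Let $f_+$ and $f_-$ be the positive and negative parts of $f$, and let $T=\pi\cdot f_+=\pi\cdot f_-$. Since $\pi\cdot f^2\ge(\pi\cdot|f|)^2$,
$$Q\ge x^2+y^2+4\kappa T^2=R^2-2xy+4\kappa T^2.\tag{6}$$
In particular $Q\ge R^2/2$, so $A\ge Q/R\ge R/2$.

Define
$$\varphi=\frac{yf_++xf_-}{R},\qquad \chi=\frac{y^2f_+-x^2f_-}{R^2}.$$
We have $D(\varphi,\varphi)\le D(f,\chi)$, edge by edge. Indeed, if $f$ does not change sign along an edge, the two contributions are equal. If its values at the ends are $s>0$ and $-t<0$, the claim is $(ys-xt)^2\le(s+t)(y^2s+x^2t)$, which is clear on expanding. Therefore
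$$D(\varphi,\varphi)\le\chi(u)-\chi(v)=xy/R.$$

Since $\varphi(u)=\varphi(v)=xy/R$, the function $\varphi$ is defined on $H/e$. Also $\pi\cdot\varphi=T$. By (2),
$$\mathcal E_{H/e}(\delta_z-\pi)\ge 2\Bigl(\frac{xy}R-T\Bigr)-\frac{xy}R=\frac{xy}R-2T.$$
Using (6) to bound $xy$ from below, we get
$$A\ge\frac{Q+xy}R-2T\ge\frac{Q+R^2}{2R}+\frac{2\kappa T^2}R-2T\ge\sqrt Q-\frac R{2\kappa}.$$
Finally, $R\le2\sqrt Q$. ∎

### 2.4 The strategy

Put $c=2(1-1/\kappa)^{-2}=2(1+n^{-1/2})^2$. Reject every edge inside a purchased component. Buy an edge of $H$ exactly when its cost is at most $\theta=\min(1,cA)$.

Lemma 4 gives $\theta\ge R$, so bridges are always bought. Thus $H$ stays connected, and the strategy ends with a spanning tree.

Consider the conditional expected change in the total payment plus $cP(H)$ when an edge of $H$ is presented. If $\theta=1$, this change is $\frac12-cA<0$. Otherwise $R\le\theta=cA<1$, and by (5) it is
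$$\frac{\theta^2}2-\theta cA+(1-\theta)\frac{cQ}{1-R}\le-\frac{c^2A^2}2+cQ\le0,$$
where the last step is Lemma 4.

Hence the expected total payment is at most $cP(G)$ against every adversary. With (4), this proves the upper bound in Theorem 2.

## 3. The purchaser's order

For a purchased component $C$, let $r(C)$ be the number of uninspected edges with exactly one end in $C$. In this section put
$$c=\frac{16}9\,\frac s{s+1},\qquad \Phi=\sum_C\frac c{r(C)+s}.$$
We show that the total payment plus $\Phi$ is a submartingale under every strategy.

Inspecting an edge inside a component does not change $\Phi$. Suppose the inspected edge joins distinct components $C$ and $C'$. Set $a=r(C)-1+s$ and $b=r(C')-1+s$, so that $a,b\ge s$. Removing the edge from the uninspected set increases $\Phi$ by
$$\frac c{a(a+1)}+\frac c{b(b+1)}\ge\frac{cs}{s+1}\,(a^{-2}+b^{-2}).\tag{7}$$

If the edge is bought, then $r(C\cup C')+s\le a+b$. The merger therefore lowers $\Phi$ by at most $c\,h(a,b)$. If $X$ is the cost of the edge, the expected decrease from merging, net of the payment, is at most
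$$\mathbb E\bigl(c\,h(a,b)-X\bigr)_+\le\frac{c^2h(a,b)^2}2\le\frac{9c^2}{16}(a^{-2}+b^{-2}).$$
Here we used (1) and $(a+b)^{-2}\le(a^{-2}+b^{-2})/8$. The last expression equals the right side of (7), which proves the submartingale property.

Initially $\Phi=c\sum_v1/(\deg v+s)$, and at the end $\Phi=c/s$. This completes the proof of Theorem 2. ∎

*Proof of Theorem 1(a) and (c).* All nonzero Laplacian eigenvalues of $K_n$ equal $n$. Apply Theorem 2 with $s=\sqrt n$. ∎

*Proof of Corollary 3.* In both cases $d\to\infty$, since $\lambda_2\le 2d$. Both lower bounds follow from Theorem 2, with $s=\sqrt d$.

The adjacency eigenvalues $\alpha_i=d-\lambda_i$ satisfy $\sum_{i\ge2}\alpha_i=-d$ and $\sum_i\alpha_i^2=nd$. Hence
$$\sum_{i\ge2}\frac1{\lambda_i}=\sum_{i\ge2}\Bigl(\frac1d+\frac{\alpha_i}{d^2}+\frac{\alpha_i^2}{d^2\lambda_i}\Bigr)\le\frac nd\Bigl(1+\frac1{\lambda_2}\Bigr).$$
For the hypercube, the same sum equals $\sum_{k=1}^d\binom dk/(2k)=(1+o(1))2^d/d$. ∎

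## 4. Random order: the limit exists

### 4.1 A deterministic control problem

Fix an integer $L\ge8$ and put $K=L^3$. The *type* of a vertex is the size of its purchased component if that size is at most $K$, and $\infty$ otherwise. Let $I=\{1,\dots,K,\infty\}$.

A *control* is a family of measurable functions $\theta_{ij}=\theta_{ji}:[0,1]\to[0,L]$, for $i,j\in I$. Its *trajectory* $m(t)$ is defined by $m(0)=\delta_1$, $m_\infty=1-\sum_{k\le K}m_k$, and
$$m_k'=\frac k2\sum_{i+j=k}m_im_j\theta_{ij}-k\,m_k\sum_{j\in I}m_j\theta_{kj}\qquad(1\le k\le K).\tag{8}$$

Write this system as $m'=b(m,\theta)$. On the probability simplex, $b$ is Lipschitz in both arguments. Moreover $m_k'\ge0$ when $m_k=0$, and $m_\infty'\ge0$. So the trajectory exists, is unique, and remains a probability vector.

Define
$$C(m,\theta)=\frac14\sum_{i,j\in I}m_im_j\theta_{ij}^2,\qquad \nu(m)=\sum_{k\le K}\frac{m_k}k,$$
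$$J_L=\inf_\theta\left\{\int_0^1C(m(t),\theta(t))\,dt+L\,\nu(m(1))\right\}.\tag{9}$$
By Gronwall's inequality, the objective is continuous in the $L^1$ norm of the control. The infimum may therefore be restricted to continuous controls.

### 4.2 Fluid approximation

Let $N=\binom n2$. Let $M_i(r)$ be the fraction of vertices of type $i$ after $r$ inspections. There are then exactly $n\nu(M(r))$ components of size at most $K$.

In the next lemma the order is random, strategies need not finish with a spanning tree, and $n\to\infty$ with $L$ fixed.

**Lemma 5.**

(i) Uniformly over strategies that buy only edges of cost at most $L/n$,
$$\mathbb E\bigl[\text{payment}+L\,\nu(M(N))\bigr]\ge J_L-o(1).$$

(ii) Let $T\le1$, and let $\theta_{ij}=\theta_{ji}$ be continuous and nonnegative on $[0,T]$, not necessarily bounded by $L$. Let $m$ solve (8). For $r<\lfloor TN\rfloor$, buy edge number $r+1$ exactly when its cost is at most $\theta_{ij}(r/N)/n$, where $i,j$ are the types of its ends. Then the expected payment tends to $\int_0^TC(m,\theta)\,dt$, and $\mathbb E\|M(\lfloor TN\rfloor)-m(T)\|\to0$.

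*Proof.* After $r$ steps, the uninspected edges form a uniformly random set of $N-r$ edges. Orient the next edge at random. For vertex sets $S,S'$, let $p_r(S,S')$ be the probability, given the past, that it goes from $S$ to $S'$.

For fixed $S,S'$, this is the average of $N-r$ numbers in $[0,1]$ sampled without replacement, and its mean is $|S||S'|/n^2+O(1/n)$. If $r\le N-n^{3/2}$, Hoeffding's inequality [6] bounds the probability of a deviation larger than $n^{-1/8}$ by $2\exp(-2n^{5/4})$. There are at most $4^nN$ triples $(S,S',r)$. So with probability $1-o(1)$,
$$p_r(S,S')=\frac{|S||S'|}{n^2}+O(n^{-1/8})\quad\text{for all }S,S'\text{ and all }r\le N-n^{3/2}.\tag{10}$$
In particular, (10) applies to the type classes under any strategy. For such $r$, the next edge lies inside a component of size at most $K$ with conditional probability at most $nK/(N-r)=o(1)$.

For (i), let $\Theta_{ij}(r)/n$ be the probability that the next edge is bought, given the past and given that its ends have types $i,j$. Set it to zero if these types are impossible. Then $\Theta(r)$ is symmetric, with entries in $[0,L]$. For (ii), put $\Theta(r)=\theta(r/N)$.

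Merging components of types $i,j$ changes $M_k$, for $k\le K$, by $\frac kn(\mathbf 1_{i+j=k}-\mathbf 1_{i=k}-\mathbf 1_{j=k})$. Buying a uniform cost with probability $p$ costs at least $p^2/2$ in expectation, with equality for a threshold rule. Consequently
$$\mathbb E[M(r+1)-M(r)\mid\text{past}]=\frac{b(M(r),\Theta(r))+\epsilon_r}N,$$
$$\mathbb E[\text{payment at step }r+1\mid\text{past}]\ge\frac{C(M(r),\Theta(r))+\epsilon_r'}N,$$
with equality in the second line in case (ii). The errors $\epsilon_r,\epsilon_r'$ are always bounded. When (10) holds, they are uniformly $o(1)$ for $r\le N-n^{3/2}$. Thus $N^{-1}\sum_r\mathbb E(\|\epsilon_r\|+|\epsilon'_r|)=o(1)$.

At each step, $M$ changes with conditional probability $O(1/n)$, and then by $O(1/n)$. Its martingale part therefore has variance $O(N/n^3)=O(1/n)$. By Doob's inequality, the expected maximum norm of that martingale is $o(1)$.

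In case (i), let $m$ be the trajectory of the random control $t\mapsto\Theta(\lfloor tN\rfloor)$. In case (ii), let $m$ be the given trajectory. Gronwall's inequality, applied to each outcome, gives
$$\mathbb E\sup_t\|M(\lfloor tN\rfloor)-m(t)\|=o(1).$$
Summing the payments proves (ii). It also proves (i), because every realisation of the random control has objective at least $J_L$. ∎

### 4.3 Completing the tree

**Proposition 6.** With an absolute implied constant,
$$J_L\le\liminf_{n\to\infty}\beta_n^{\rm ROM}\le\limsup_{n\to\infty}\beta_n^{\rm ROM}\le J_L+O(L^{-1/3}).$$
Consequently $\beta=\lim_n\beta_n^{\rm ROM}$ exists and equals $\lim_{L\to\infty}J_L$.

*Proof.* Simulate any strategy for a spanning tree, but omit its purchases of cost greater than $L/n$. If $k$ purchases are omitted, we save at least $kL/n$ and leave at most $k+1$ components. Thus $L\nu(M(N))$ exceeds the saving by at most $L/n$. Lemma 5(i) gives the first inequality. In particular, $J_L\le2$ by Theorem 1(a).

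For the last inequality, choose a continuous control $\theta$ with objective at most $J_L+1/L\le3$. Its trajectory satisfies $\nu(m(1))\le3/L$. Put $\varepsilon=L^{-1/3}\le1/2$ and $T=1-\varepsilon$.

*First phase.* On the first $\lfloor TN\rfloor$ edges, use Lemma 5(ii) with the functions $\theta_{ij}(t/T)/T$. Since (8) is linear in $\theta$, their trajectory is $m(t/T)$. The expected payment is at most $(J_L+1/L)/T+o(1)$. The number $k$ of components at the end of this phase satisfies
$$\mathbb Ek\le n\bigl(3/L+1/K+o(1)\bigr)\le n\bigl(4/L+o(1)\bigr).$$

*Second phase.* Let $U$ be the graph of the remaining $\lceil\varepsilon N\rceil$ edges. Call $U$ *good* if every two vertices have at least $\varepsilon^2n/2$ common neighbours in it.

The probability that $U$ is not good is $e^{-\Omega(n)}$. Indeed, Chernoff's bound gives this for $G(n,p)$ with $p=\lceil\varepsilon N\rceil/N$, and that graph has exactly $pN$ edges with probability at least $1/(N+1)$.

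Suppose $U$ is good. For any function $f$, sum the inequality
$$(f(x)-f(y))^2\le2(f(x)-f(z))^2+2(f(z)-f(y))^2$$
over all paths $xzy$ in $U$. Each edge lies in at most $2n$ such paths, so
$$\sum_{xy\in E(U)}(f(x)-f(y))^2\ge\frac{\varepsilon^2}8\sum_{\{x,y\}}(f(x)-f(y))^2=\frac{\varepsilon^2n}8\min_{t\in\mathbb R}\sum_x(f(x)-t)^2.$$

Let $H$ be obtained from $U$ by identifying the vertices in each purchased component and deleting loops. We may assume $k\ge2$. Applying the last display to functions that are constant on components gives $\lambda_2(H)\ge\varepsilon^2n/8$. The strategy of Theorem 2 then completes the tree at expected cost at most
$$\frac{18k}{\lambda_2(H)}\le\frac{144k}{\varepsilon^2n}.$$

To guarantee success, during the first phase also buy any edge whose rejection would make a spanning tree impossible. If $U$ is not good, buy all of its edges. Neither rule has any effect when $U$ is good, so together they add at most $Ne^{-\Omega(n)}$ to the expected cost. Hence
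$$\limsup_n\beta_n^{\rm ROM}\le\frac{J_L+1/L}{1-\varepsilon}+\frac{576}{\varepsilon^2L}=J_L+O(L^{-1/3}).\qquad∎$$

## 5. Random order: bounds on the limit

### 5.1 An inequality in three variables

For $a,b,c>0$, put
$$g(a,b;c)=\frac a{(a+c)^2}+\frac b{(b+c)^2}-\frac{a+b}{(a+b+c)^2}.$$
In this subsection, sums run over the three cyclic permutations of $(a,b,c)$. Let
$$X=\sum\frac1{(a+b)^2},\qquad Y=\sum h(a,b)\,g(a,b;c),\qquad Z=\sum g(a,b;c)^2.$$

**Lemma 7.** We have $Y\le2X$. For $\gamma=0.46$, we have $2\gamma Y-\gamma^2Z\ge(1+\gamma)X$.

*Proof.* By homogeneity, assume $a+b+c=1$. Put
$$q=ab+bc+ca,\qquad p=abc,\qquad u=(1-a)(1-b)(1-c)=q-p,\qquad \psi(t)=\frac{2-t}{(1-t)^2}.$$
We first establish three identities:
$$u^2X=(1-q)^2+4p,\tag{11}$$
$$u^2(2X-Y)=2p+pq+q^2,\tag{12}$$
$$u^2(X-Z)=p\Bigl(8+2u+2u^2\sum a\psi(a)^2\Bigr).\tag{13}$$

The elementary symmetric functions of $1-a,1-b,1-c$ are $2$, $1+q$ and $u$. Hence $S:=\sum(1-a)^{-1}=(1+q)/u$ and $X=S^2-4/u$. This gives (11).

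Next,
$$g(a,b;c)=ab\bigl(\psi(a)+\psi(b)\bigr),\qquad ab\,h(a,b)=a+b-\frac{ab}{a+b}.$$
Collecting the coefficient of each $\psi(a)$ gives
$$Y=\sum\psi(a)\Bigl(1+a-\frac{(1-a)(aq+p)}u\Bigr)=2X+S-3-\frac{3p-2q+(q+p)S}u.$$
Substituting $S=(1+q)/u$ gives (12).

Finally, since $b^2+c^2=(1-a)^2-2bc$,
$$Z=\sum\bigl(a(1-a)\psi(a)\bigr)^2-2p\sum a\psi(a)^2+2\sum a^2b^2\psi(a)\psi(b).$$
The first sum is $\sum\bigl(\frac1{1-a}-(1-a)\bigr)^2=X-4-2q$. The last sum is
$$\frac1{u^2}\sum(ab-p)^2(2+2c+ab)=2+q-\frac{4p+pu}{u^2},$$
as one sees by expanding and using $\sum(ab)^2=q^2-2p$ and $\sum(ab)^3=q^3-3pq+3p^2$. This gives (13).

Identity (12) proves $Y\le2X$. For the second claim, write
$$\Gamma:=2\gamma Y-\gamma^2Z-(1+\gamma)X=0.1684\,X-0.92\,(2X-Y)+0.2116\,(X-Z).$$
All decimals here are exact. The function $t\psi(t)^2$ is convex on $[0,1)$, because its power series has nonnegative coefficients. Thus $\sum a\psi(a)^2\ge\psi(1/3)^2=225/16$. By (11)–(13),
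$$u^2\Gamma\ge0.1684(1-q)^2-0.92q^2+p\Bigl[0.5264-0.92q+0.2116\Bigl(2u+\frac{225}8u^2\Bigr)\Bigr].$$

The AM–GM inequality gives $p\le q/9$, so $u\ge8q/9$. Using also $q^2\ge2q/3-1/9$, we obtain
$$2u+\frac{225}8u^2\ge\frac{16}9q+\frac{200}9q^2\ge\frac{448}{27}q-\frac{200}{81}.$$
The square bracket is therefore at least $2.52q$. Schur's inequality gives $p\ge(4q-1)/9$. Hence
$$u^2\Gamma\ge0.1684-0.6168q+0.3684q^2.$$
We have $0<q\le1/3$. The right side is decreasing on this interval and exceeds $0.003$ at $q=1/3$. ∎

### 5.2 Evolution of two moments

Fix a control and its trajectory. Let $\langle\cdot\rangle$ denote the average over independent types $i,j,k$ with law $m(t)$. Abbreviate $\theta=\theta_{ij}(t)$, $h=h(i,j)$ and $g=g(i,j;k)$.

Every fraction with an infinite denominator is read as zero. With this convention, (1) and Lemma 7 extend to infinite arguments by taking limits.

Put
$$\sigma=\langle i^{-2}\rangle,\qquad W=\langle(i+j)^{-2}\rangle.$$
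Then $0\le W\le\sigma\le\nu$, where $\nu=\nu(m(t))$. Initially $\sigma=1$ and $W=1/4$. Averaging (1) and Lemma 7 gives
$$\langle h^2\rangle=2\sigma+W,\qquad\langle hg\rangle\le2W,\qquad
2\gamma\langle hg\rangle-\gamma^2\langle g^2\rangle\ge(1+\gamma)W.\tag{14}$$

Write $i\oplus j=i+j$ if $i+j\le K$, and $i\oplus j=\infty$ otherwise. For any $\phi:I\to\mathbb R$ with $\phi(\infty)=0$, equation (8) gives
$$\sum_{r\le K}\frac{\phi(r)}r\,m_r'=-\frac12\Bigl\langle\theta\,\bigl(\phi(i)+\phi(j)-\phi(i\oplus j)\bigr)\Bigr\rangle.\tag{15}$$

Apply this with $\phi(r)=1/r$, and with $\phi(r)=r/(r+k)^2$ for each fixed $k$. Both expressions are at most $1/K$ when $r>K$. Replacing $i\oplus j$ by $i+j$ therefore introduces an error $O(L/K)=O(L^{-2})$. For almost every $t$ we obtain
$$\sigma'=-\tfrac12\langle\theta h\rangle+O(L^{-2}),\qquad W'=-\langle\theta g\rangle+O(L^{-2}).\tag{16}$$
All implied constants in this section are absolute.

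Set $\tau(t)=1-t+3/L$. For $\alpha\in[0,1]$, put $F_\alpha=2\sigma-\alpha W$. Since $C=\langle\theta^2\rangle/4$ and $1/\tau\le L/3$, (16) yields
$$C+\Bigl(\frac{F_\alpha}\tau\Bigr)'=\frac{F_\alpha}{\tau^2}+\Bigl\langle\frac{\theta^2}4-\frac{\theta(h-\alpha g)}\tau\Bigr\rangle+O(1/L).\tag{17}$$

### 5.3 The lower bound

Take $\alpha=\gamma=0.46$. Completing the square in $\theta$ shows that the right side of (17) is at least
$$\frac{F_\gamma-\langle(h-\gamma g)^2\rangle}{\tau^2}-O(1/L).$$
By (14), the numerator equals $2\gamma\langle hg\rangle-\gamma^2\langle g^2\rangle-(1+\gamma)W$ and is nonnegative.

At time $1$ we have $F_\gamma/\tau\le2\sigma L/3\le L\nu$. Integrating (17), every control therefore satisfies
$$\int_0^1C\,dt+L\nu(m(1))\ge\frac{2-\gamma/4}{1+3/L}-O(1/L).$$
Letting $L\to\infty$ and using Proposition 6 gives $\beta\ge2-\gamma/4=1.885$.

### 5.4 The upper bound

Use the control
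$$\theta_{ij}(t)=\frac{2h(i,j)}{\tau(t)}.$$
It takes values in $[0,L]$, because $0\le h\le3/2$ by (1). With $\alpha=1/3$, equations (17) and (14) give
$$C+\Bigl(\frac{F_{1/3}}\tau\Bigr)'=\frac{2\bigl(\langle hg\rangle-2W\bigr)}{3\tau^2}+O(1/L)\le O(1/L).$$
Since $F_{1/3}\ge0$ and $\tau(0)\ge1$, integration yields
$$\int_0^1C\,dt\le2-\frac1{12}+O(1/L).$$

It remains to bound the terminal term in (9). Apply (15) with $\phi=1$ on finite types. The factor $\phi(i)+\phi(j)-\phi(i\oplus j)$ is at least $1$ unless $i=j=\infty$, and in that case $\theta=0$. Also $h(i,j)\ge\frac34(1/i+1/j)$. Thus
$$\nu'\le-\frac{\langle h\rangle}\tau\le-\frac{3\nu}{2\tau}.$$
It follows that $\nu(m(1))\le(\tau(1)/\tau(0))^{3/2}\le(3/L)^{3/2}$.

Therefore $J_L\le23/12+O(L^{-1/2})$. Proposition 6 gives $\beta\le23/12$, which completes the proof of Theorem 1. ∎

## 6. Open questions

The exact value of $\beta$ remains unknown. We have characterised it through the control problems (9), and have not addressed the partial differential equation proposed in [1]. It also remains open whether $\beta_n^{\rm POM}$ converges, and whether choosing the order is asymptotically cheaper than receiving it at random.
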